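\documentclass[12pt,reqno]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sY}{\mathsf Y}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Energy-class solutions in 3D]{Global weak solutions in the energy space for the 3D Navier--Stokes--Maxwell system: dense existence and non-uniqueness}
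\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the unforced three-dimensional incompressible Navier--Stokes--Maxwell system with Ohm's law has global weak solutions in the energy space for a dense set of initial data. No smallness or symmetry is assumed. The velocity is continuous in time with values in $H^1$, the fields and the current are continuous with values in $L^2$, and the energy never exceeds its initial value. The full energy inequality is obtained only on an initial time interval.

The same data carry two Leray--Hopf solutions on that interval, one of which violates the local energy inequality, and a third solution that violates the global one. The proof is an iteration that converges at the regularity of the energy space. High-frequency waves constrain the fluid and act as a hydraulic press, which replaces a residual force by a much smaller force of almost the same power.
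\end{abstract}

\maketitle

\section{Introduction}

In the Navier--Stokes--Maxwell system a viscous conducting fluid drives an electric current, and the current acts back through the Lorentz force. Maxwell's equations do not smooth the fields. The energy therefore bounds the current $j$ and the magnetic field $B$ in $L^2$ and gives no compactness for either, and Leray's method stops at the product $j\times B$.

Masmoudi~\cite{Masmoudi} overcame this in the plane for fields in $H^s$, $s>0$, and raised the question of solutions in the energy space; see also \cite{ASR}. In three dimensions, global solutions for small data were obtained in \cite{IK,GIM,HIS}. Ars\'enio and Gallagher~\cite{AG} allow an arbitrary $u_0\in L^2$, provided the initial field is small in $\dot H^s$, $\frac12\le s<\frac32$, in terms of the energy. Axisymmetric solutions are constructed in \cite{AHH}. Yu~\cite{Yu1} recently obtained finite-energy solutions of a one-dimensional compressible model, using weak-to-strong continuity of the fields with respect to the velocity. He also showed that this continuity fails at the critical Sobolev index in higher dimensions~\cite{Yu2}. To our knowledge, global solutions in the three-dimensional energy space were not known for any dense set of data.

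Let $\T^3=\R^3/\mathbb Z^3$ and set all physical constants equal to one. We study
\begin{align}
 \partial_tu+u\cdot\nabla u-\Delta u+\nabla p&=j\times B, & \dv u&=0, \label{eq:mom}\\
 \partial_tE-\nabla\times B&=-j, \label{eq:amp}\\
 \partial_tB+\nabla\times E&=0, & \dv B&=0, \label{eq:far}\\
 j&=E+u\times B. \label{eq:ohm}
\end{align}
We write $F=(E,B)$. The energy is $\cE(t)=\frac12\|u(t)\|_2^2+\frac12\|F(t)\|_2^2$, and smooth solutions satisfy
\[
 \cE'(t)+\|\nabla u\|_2^2+\|j\|_2^2=0 .
\]
The \emph{energy space} is accordingly given by
\begin{equation}\label{eq:space}
 u\in L^\infty_tL^2_x\cap L^2_tH^1_x,\qquad F\in L^\infty_tL^2_x,\qquad j\in L^2_{t,x}.
\end{equation}
The solutions constructed here have the stronger regularity
\begin{equation}\label{eq:reg}
 u\in C_tH^1_x,\qquad E,B,j\in C_tL^2_x .
\end{equation}

\subsection{Removal of an external force}

Our basic tool trades an external force for a perturbation of the solution that is controlled in the norms \eqref{eq:reg}.

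\begin{theorem}[Removal of a force]\label{thm:force}
Let $(\bar u,\bar F)$ be a smooth solution on $[0,T]$ of \eqref{eq:mom}--\eqref{eq:ohm} with a smooth force $R$ added to the right-hand side of \eqref{eq:mom}. For all $c,\eps>0$ there is a weak solution $(u,F)$ of the unforced system on $[0,T]$, of class \eqref{eq:reg}, such that for every $t\in[0,T]$
\begin{align*}
 \|(u-\bar u)(t)\|_2&\le\eps,\\
 \|(F-\bar F)(t)\|_2^2&\le C_T\int_0^T\!\!\int\bigl(c(1+|\bar u|)+|R|\bigr)\,dx\,ds,\\
 \|\nabla(u-\bar u)(t)\|_2^2+\|(j-\bar j)(t)\|_2^2&\le C\int\bigl(c(1+|\bar u|)^2+c^{-1}|R|^2\bigr)(t)\,dx .
\end{align*}
Here $C$ is absolute and $C_T$ depends only on $T$.
\end{theorem}

The mechanism is the following. A high-frequency wave travelling in the direction $e_1$, with energy density $\rho$ and magnetic polarization $b\perp e_1$, exerts the mean force $-\rho(I-b\otimes b)(u-e_1)$. Where $\rho$ is large, the relative velocity $u-e_1$ must be almost parallel to $b$. Consider a long thin rod filled with such a wave, in which the lines of $b$ pass through a narrow throat. Incompressibility makes the fluid in the throat $A$ times faster than elsewhere. A force applied in the throat is transmitted by the pressure and multiplied by $A$, and the power lost is small when the rod is long. A given force can thus be replaced by many small rods, driven by a force that is $A$ times weaker. After infinitely many such steps the force has disappeared, while the added energy and dissipation remain finite.

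\subsection{The global existence result}

Forces that are small in $L^1_{t,x}$ suffice to keep a solution of the system smooth. By Theorem~\ref{thm:force} such forces can be removed at a small cost in energy. This leads to the main result, Theorem~\ref{thm:main}. The power of the removed force survives in the limit as a defect in the energy balance, and its sign can be chosen. This gives Theorem~\ref{thm:nonuniq}.

The iteration has the form of a convex integration scheme~\cite{DS}. For the Navier--Stokes equations such schemes produce solutions outside the class $L^\infty_tL^2_x\cap L^2_tH^1_x$; see \cite{BV,CL}. The non-uniqueness results for Leray--Hopf solutions in \cite{ABC} (with a force) and \cite{HWY} (computer-assisted) rest instead on self-similar instability. For the Navier--Stokes equations a velocity in $C_tH^1_x$ is unique and satisfies the energy equality. The phenomena below are thus due to the Lorentz force, and the convective term plays no role in the construction.

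Several ingredients have classical sources. Small obstacles are distributed with the critical scaling of Cioranescu--Murat~\cite{CM} and Allaire~\cite{Allaire}. Long stiff fibres are a familiar way to create nonlocal effects in homogenization~\cite{CS}. The flow past an ellipsoid is due to Oberbeck~\cite{Oberbeck}. The waves come from geometric optics~\cite{Lax}, and their amplification law is the one used in \cite{Yu2}. Regularization by a force that is small in a weak norm goes back to Fursikov; see \cite{SvW}. The failure of the energy identity is a Lavrentiev-type gap, similar to Zhikov's examples~\cite{Zhikov}. In scalar problems with a potential, truncation rules out such a gap~\cite{BB}; here the pressure prevents truncation.

\subsection{Finite-energy formulation and main theorems}

\begin{definition}[Weak solutions]\label{def:weak}
A \emph{weak solution} on $[0,T]$ or $[0,\infty)$ is a pair $(u,F)$ that satisfies \eqref{eq:space} on bounded time intervals and solves \eqref{eq:mom}--\eqref{eq:ohm}, with its initial data, in distributions. It is a \emph{Leray--Hopf solution} on $[0,T]$ if
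\begin{equation}\label{eq:ei}
 \cE(t)+\int_s^t\bigl(\|\nabla u\|_2^2+\|j\|_2^2\bigr)\,dt'\le\cE(s)
\end{equation}
for $s=0$ and almost every $s\in(0,T)$, and all $t\in(s,T]$. It is \emph{suitable} if the distribution
\[
 \mathfrak D=\partial_t\frac{|u|^2+|F|^2}2
 +\dv\Bigl(\Bigl(\frac{|u|^2}2+p\Bigr)u+E\times B\Bigr)
 -\Delta\frac{|u|^2}2+|\nabla u|^2+|j|^2
\]
is nonpositive.
\end{definition}

All terms are well defined. Indeed, $j\times B$ and $u\cdot\nabla u$ lie in $L^2_tL^1_x$, so the mean-zero pressure $p=\Delta^{-1}\dv(j\times B-u\cdot\nabla u)$ lies in $L^2_tL^{4/3}_x$. Let $\mathcal X$ be the space of data $(u_0,E_0,B_0)\in H^1\times L^2\times L^2$ with $\dv u_0=\dv B_0=0$.

\begin{theorem}[Global existence for a dense set of data]\label{thm:main}
There is a set of data, dense in $\mathcal X$ and hence in $L^2$, for which \eqref{eq:mom}--\eqref{eq:ohm} has a weak solution on $[0,\infty)$ of class \eqref{eq:reg}. This solution satisfies $\cE(t)\le\cE(0)$ for all $t\ge0$, and it is a Leray--Hopf solution on an initial time interval.
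\end{theorem}

\begin{theorem}[Non-uniqueness and energy defects]\label{thm:nonuniq}
Let $(\bar u,\bar F)$ be a smooth solution on $[0,T]$ such that $\bar u(t)\not\equiv e_1$ for every $t\in[0,T]$; the rest state is an example. In every neighbourhood of $(\bar u,\bar F)$ in $C([0,T];\mathcal X)$ there are three distinct solutions with the following properties. They extend to weak solutions on $[0,\infty)$ of class \eqref{eq:reg}, and they coincide on an initial time interval.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The first two satisfy \eqref{eq:ei} with strict inequality for all $0\le s<t\le T$, and $\cE(t)\le\cE(0)$ for all $t\ge0$.
\item The second is not suitable on $(0,T)\times\T^3$.
\item The third violates \eqref{eq:ei} for $s=0$ and $t=T$.
\end{enumerate}
\end{theorem}

Smooth data with $u_0\not\equiv e_1$ are dense in $\mathcal X$ and have local smooth solutions. So Theorem~\ref{thm:nonuniq} implies Theorem~\ref{thm:main}, and it shows that Leray--Hopf solutions are non-unique for a dense set of data.

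\begin{remark}[What is not proved]
The data are constructed together with the solutions and cannot be prescribed exactly. After the initial interval the dissipation is finite on bounded time intervals, but it is not bounded by $\cE(0)$. Thus we do not settle the existence of global Leray--Hopf solutions for arbitrary finite-energy data.
\end{remark}

Section~\ref{sec:tools} introduces approximate solutions and the operations that modify them. Section~\ref{sec:step} constructs the rod and proves the iteration step. Section~\ref{sec:global} proves Theorems~\ref{thm:force} and~\ref{thm:nonuniq}.

\section{Approximate solutions and concentration of forces}\label{sec:tools}

A \emph{state} on $[0,T]$ is a smooth triple $X=(u,p,F)$ with $\dv u=0$ that satisfies \eqref{eq:amp}--\eqref{eq:ohm}. Its \emph{residual force} is
\[
 R=\partial_tu+u\cdot\nabla u-\Delta u+\nabla p-j\times B .
\]
Every state satisfies $\mathfrak D=R\cdot u$.

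For given $u$, the system \eqref{eq:amp}--\eqref{eq:ohm} is linear and symmetric hyperbolic. If $G$ solves it with an additional source $H$, then
\begin{equation}\label{eq:lin}
 \|G(t)\|_2\le e^{\int_0^t\|u\|_\infty}\Bigl(\|G(0)\|_2+\int_0^t\|H\|_2\Bigr).
\end{equation}
The same estimate holds in $H^1$, with a constant that also depends on the norm of multiplication by $\nabla u$ from $H^1$ to $L^2$.

\begin{lemma}[Continuation with a small residual]\label{lem:extend}
Let $X$ be a state on $[0,T]$ and $0<\delta<1$. Then $X$ extends to a state on $[0,T+1]$ such that
\[
 \int_T^{T+1}\!\|R\|_1\le\delta,\qquad
 \int_T^{T+1}\!\|u\|_\infty\le\frac{C(1+\cE(T))}\delta,\qquad
 \sup_{[T,T+1]}\cE\le\cE(T)+\delta .
\]
\end{lemma}

\begin{proof}
Shift time so that $T=0$, and denote the data by $(u_0,F_0)$ and their energy by $\cE_0$. Put $\gamma=\delta^2/(16(1+\cE_0))$. Let $P_n$ be the projection onto divergence-free trigonometric polynomials of degree at most $n$. Solve
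\[
 \partial_tu_n-\Delta u_n=P_n\bigl(j_n\times B_n-u_n\cdot\nabla u_n-\gamma\Theta_n\bigr),
 \qquad \Theta_n=\|u_n\|_n^{2-n}|u_n|^{n-2}u_n,
\]
together with \eqref{eq:amp}--\eqref{eq:ohm}, from the data $(P_nu_0,F_0)$. The energy identity gives global existence, the bounds \eqref{eq:space}, and $\gamma\int\|u_n\|_n^2\,dt\le\cE_0$. We have $\|\Theta_n\|_1\le\|u_n\|_n$, and $\|u_n\|_\infty\le C\|u_n\|_n$ by Nikolskii's inequality. Hence, on $[0,2]$,
\[
 \|\gamma\Theta_n\|_{L^1_{t,x}}\le\delta/2,\qquad \|u_n\|_{L^2_tL^\infty_x}\le C(1+\cE_0)/\delta .
\]

By the Aubin--Lions lemma, a subsequence of $u_n$ converges in $L^2_{t,x}$ to some $u$. Let $F\in C_tL^2$ solve \eqref{eq:amp}--\eqref{eq:ohm} with this velocity and the datum $F_0$. Approximating $B$ by bounded functions shows that $(u_n-u)\times B\to0$ in $L^2_{t,x}$. By \eqref{eq:lin}, $F_n\to F$ in $C_tL^2$ and $j_n\to j$ in $L^2_{t,x}$. So \eqref{eq:mom} holds with an additional force that is a measure of mass at most $\delta/2$. Moreover $\cE\le\cE_0$, and therefore $u(t)\to u_0$ in $L^2$ as $t\to0$.

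Mollify $u$ and the pressure in space and forward in time, at scale $\eta$, and solve \eqref{eq:amp}--\eqref{eq:ohm} with the mollified velocity $u^\eta$. The fields and currents converge as before, and $u^\eta\cdot\nabla u^\eta\to u\cdot\nabla u$ in $L^1_{t,x}$. We obtain states on $[0,1]$ with $\|R\|_{L^1}\le\delta/2+o(1)$, $\sup\cE\le\cE_0+o(1)$ and $u^\eta(0)\to u_0$ in $L^2$.

Finally, interpolate on a time interval $[0,\eta']$ between a smooth extension of the given velocity and pressure and the mollified ones, and recompute $F$. As $\eta'\to0$, the $L^1$ norm of the residual changes by at most $C\|u^\eta(0)-u_0\|_1+o(1)$, and the other bounds persist.
\end{proof}

From now on we use the moving coordinates $y=x-te_1$, take $\partial_t$ at fixed $y$, and write
\[
 g=u-e_1,\qquad \Pi_b=I-b\otimes b,\qquad \Pi=\Pi_{e_2},\qquad
 \|S\|_*=\int_{\T^3}\sup_{t}|S(t,y)|\,dy .
\]
A family of states $X'$, depending on parameters that tend to a limit, is an \emph{admissible modification} of $X$ if $u'$ is uniformly bounded and $\|u'-u\|_*\to0$. In particular $u'\to u$ in $C_tL^2$. We write $o_*(1)$ for forces that tend to zero in $\|\cdot\|_*$. All other $o(1)$ terms are uniform in $t$. We shall use that
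\begin{equation}\label{eq:supt}
 \bigl\||G|^2\bigr\|_*\le\|G(0)\|_2^2+2\|G\|_{L^2_{t,y}}\|\partial_tG\|_{L^2_{t,y}} .
\end{equation}

Let $\cG(z)=\frac1{8\pi}\bigl(|z|^{-1}I+|z|^{-3}z\otimes z\bigr)$ be the Stokeslet on $\R^3$. Given a smooth $w\ge0$ on $\T^3$ and $d$ with $1/d\in\mathbb N$, let $y_i$ run over $d\mathbb Z^3/\mathbb Z^3$ and put $r_i=d^3w(y_i)$. For smooth $h(t,y,z)$ with compact support in $z\in\R^3$, set
\[
 [h]_d(t,y)=\sum_{r_i>0}r_i^{-2}\,h\Bigl(t,y_i,\frac{y-y_i}{r_i}\Bigr).
\]
For small $d$ the terms have disjoint supports, and $\int[h]_d\,dy\to\iint wh\,dz\,dy$.

\begin{lemma}[Concentration of a force]\label{lem:conc}
Let $X$ be a state, let $w$ be as above, and let $f(t,y,z)$ be a smooth vector field with compact support in $z$. Put $W=\cG*_zf$. There is an admissible modification $X'$, indexed by $d\to0$, such that $F'\to F$ and $j'\to j$ in $C_tL^2$, and
\begin{align}
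 R'&=R-w\int f\,dz+[f]_d+o_*(1),\label{eq:concR}\\
 g'(t,y_i+r_iz)&=g(t,y_i)+W(t,y_i,z)+o(1)\quad\text{for bounded }z,\label{eq:concg}\\
 \|\nabla(u'-u)\|_2^2&=\iint w\,|\nabla_zW|^2\,dz\,dy+o(1).\label{eq:concH}
\end{align}
Moreover $\|u'-u\|_\infty\le\|W\|_\infty+o(1)$.
\end{lemma}

\begin{proof}
Let $\cG_\T$ be the periodic Green matrix of the Stokes system; $\cG_\T-\cG$ is smooth near $0$. Put $\bar f=w\int f\,dz$ and $v=\cG_\T*([f]_d-\bar f)$.

Given $y$, let $y_i$ be a nearest lattice point and $z=(y-y_i)/r_i$. All other lattice points are at distance at least $d/2$ from $y$, while the radii are $O(d^3)$. Their contributions to $v$ and $\nabla v$ are therefore Riemann sums for $\cG_\T*\bar f$ and $\nabla\cG_\T*\bar f$, up to $o(1)$. These sums converge uniformly, because the kernels are continuous away from $0$ and are $O(|y|^{-2})$. Hence
\[
 v=W(t,y_i,z)+o(1),\qquad \nabla v=r_i^{-1}\nabla_zW(t,y_i,z)+o(1),
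\]
and similarly for $\partial_tv$. The main terms are absent if $r_i=0$. This gives \eqref{eq:concg}, \eqref{eq:concH} and
\begin{equation}\label{eq:vdecay}
 |v|+|\partial_tv|\le\frac{Cr_i}{r_i+|y-y_i|}+o(1),\qquad
 |\nabla v|\le\frac{Cr_i}{(r_i+|y-y_i|)^2}+o(1).
\end{equation}
In particular $v$ is bounded, and $v$, $\partial_tv$ and $\nabla v$ are $o_*(1)$.

Multiplication by $\nabla v$ is bounded from $H^1$ to $L^2$, uniformly in $d$. To see this, split a function $h$ on each lattice cell into its mean and its oscillation. For the oscillation use $|\nabla v|\le C/|y-y_i|$ and the Hardy--Poincar\'e inequality. For the mean use $\int_{\rm cell}|\nabla v|^2\le Cd^3$.

Set $u'=u+v$, add the Stokes pressure of $v$ to $p$, and let $F'$ solve \eqref{eq:amp}--\eqref{eq:ohm} with velocity $u'$ and datum $F(0)$. By \eqref{eq:lin}, $G=F'-F$ tends to zero in $C_tL^2$ and is bounded in $C_tH^1$. The equation then bounds $\partial_tG$ in $L^2$, so $\||G|^2\|_*\to0$ by \eqref{eq:supt}. Since
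\[
 |j'-j|\le C(|G|+|v|),\qquad |j'\times B'-j\times B|\le C(|G|+|G|^2+|v|),
\]
the current converges and the Lorentz force changes by $o_*(1)$. So do the transport terms, by \eqref{eq:vdecay}. The mean of $[f]_d-\bar f$ is $o(1)$, and \eqref{eq:concR} follows.
\end{proof}

\begin{lemma}[Waves as an anisotropic drag]\label{lem:wave}
Let $X$ be a state and $\beta_0\in C^\infty(\T^3)$. Let $b(y)\perp e_1$ be a smooth unit field defined near $\supp\beta_0$. Put $\rho=\beta_0^2\exp\int_0^tg_1\,ds$. There is an admissible modification $X'$ with $u'\to u$ in $C_tC^1_y$ and
\begin{gather*}
 R'=R+\rho\,\Pi_bg+o_*(1),\\
 \|F'-F\|_2^2=2\int\rho\,dy+o(1),\qquad \|j'-j\|_2^2=\int\rho\,|\Pi_bg|^2\,dy+o(1).
\end{gather*}
\end{lemma}

\begin{proof}
Write \eqref{eq:amp}--\eqref{eq:ohm} as
\[
 \partial_tF+\sum_k(\mathsf A_k-\delta_{k1}I)\partial_kF+\mathsf B F=0,
\]
where $\mathsf A_k(E,B)=(-e_k\times B,\,e_k\times E)$ and $\mathsf B(E,B)=(E+u\times B,0)$. Let $\mathsf P$ be the orthogonal projection onto
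\[
 \ker(\mathsf A_1-I)=\{(-e_1\times B,B):B\perp e_1\}.
\]
One checks that $\mathsf P\mathsf A_k\mathsf P=\delta_{k1}\mathsf P$. On the range of $\mathsf P$ we have $E+u\times B=g\times B$, whose component orthogonal to $e_1$ is $-g_1E$. Hence $\mathsf P\mathsf B\mathsf P=-\frac12g_1\mathsf P$.

Put $\beta=\beta_0\exp(\frac12\int_0^tg_1)$ and $a=\sqrt2\,\beta\,(-e_1\times b,b)$. Then
\[
 \mathsf P\Bigl(\partial_t+\sum_k(\mathsf A_k-\delta_{k1}I)\partial_k+\mathsf B\Bigr)a=0 .
\]
So there is a smooth $a^1$ such that, for $\lambda\in2\pi\mathbb N$, the field $\operatorname{Re}\bigl(e^{i\lambda y_1}(a+\lambda^{-1}a^1)\bigr)$ solves the system up to an error that is $O(\lambda^{-1})$ in $C_tL^2$ and $O(1)$ in $C_tH^1$.

Let $\tilde F=F+a\cos\lambda y_1$. Its current is $\tilde\jmath=j+\sqrt2\,\beta\cos(\lambda y_1)\,g\times b$. Since $(g\times b)\times b=-\Pi_bg$,
\[
 \tilde\jmath\times\tilde B=j\times B-\rho\,\Pi_bg+f^{\rm osc},\qquad
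 f^{\rm osc}=f_1\cos\lambda y_1+f_2\cos2\lambda y_1,
\]
with $f_1,f_2$ smooth and independent of $\lambda$. The field $v=\cG_\T*f^{\rm osc}$ satisfies $|v|+|\partial_tv|\le C\lambda^{-2}$ and $|\nabla v|\le C\lambda^{-1}$, as one sees from Fourier series.

Set $u'=u+v$ and add the Stokes pressure of $v$ to $p$. Let $F'$ solve \eqref{eq:amp}--\eqref{eq:ohm} with velocity $u'$ and the datum
\[
 E'(0)=\tilde E(0),\qquad
 B'(0)=B(0)+\sqrt2\,\lambda^{-1}\nabla\times\bigl(\beta_0\sin(\lambda y_1)\,b\times e_1\bigr).
\]
Then $\dv B'=0$. By \eqref{eq:lin}, $F'-\tilde F$ is $O(\lambda^{-1})$ in $C_tL^2$ and $O(1)$ in $C_tH^1$. As in Lemma~\ref{lem:conc}, \eqref{eq:supt} gives $j'\times B'=\tilde\jmath\times\tilde B+o_*(1)$. All assertions follow as $\lambda\to\infty$.
\end{proof}

The density $\rho$ changes exponentially in time, so a wave alone does not provide a fixed drag. We therefore place the waves on small ellipsoids, where the balance of forces can be solved explicitly.

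Let $\sigma$ be the image of the uniform probability measure on $S^2$ under an invertible matrix $\mathsf L$. Its Fourier transform is $\sin|\mathsf L^T\xi|/|\mathsf L^T\xi|$. On the solid ellipsoid we have $|\theta\cdot z|\le|\mathsf L^T\theta|$ for all $\theta$, and polar coordinates in $\xi$ give
\begin{equation}\label{eq:mobility}
 \cG*\sigma(z)=\sM:=\frac1{16\pi^2}\int_{S^2}\frac{I-\theta\otimes\theta}{|\mathsf L^T\theta|}\,d\theta .
\end{equation}
We call the constant positive definite matrix $\sM$ a \emph{mobility}. The sphere of radius $1/(6\pi)$ has $\sM=I$. A prolate spheroid with axis $e$ has $\sM=m_1I+m_2\,e\otimes e$ with $m_2>0$; to see this, symmetrize the integral under the exchange of the axial and a transverse coordinate.

Given a mobility $\sM$, a unit vector $b\perp e_1$ and a scalar $\alpha$, consider the system
\begin{equation}\label{eq:shell}
 \hat g=g+\sM\Phi,\qquad \Phi=\alpha b-\mu\,\Pi_b\hat g,\qquad \partial_t\mu=\mu\,\hat g_1 .
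\end{equation}
Here $\Phi$ is the total force exerted by the ellipsoid, $\hat g$ is the relative velocity on it, $\mu>0$ is the energy of its wave, and $\alpha b$ is the force still applied from outside. Solving for $\Phi$, with the inverse taken on $b^\perp$, gives
\begin{equation}\label{eq:Phi}
 \Phi=\alpha b-(\mu^{-1}+\Pi_b\sM\Pi_b)^{-1}\Pi_b(g+\alpha\sM b).
\end{equation}
It follows that, uniformly in $\mu>0$,
\begin{equation}\label{eq:shellbd}
 |\Phi|+|\hat g|+\mu|\Pi_b\hat g|\le C(|g|+|\alpha|),\qquad \partial_t\mu=-\Phi_1 .
\end{equation}
For smooth $g,\alpha,b$ and smooth $\mu(0)>0$, the system thus has a smooth solution on $[0,T]$ with $\mu>0$.

\begin{lemma}[Ellipsoids carrying waves]\label{lem:shell}
Let $X$ be a state, and let $w\ge0$ and a unit field $b\perp e_1$ be smooth functions of $y\in\T^3$. For finitely many $l$, let $(\Phi_l,\hat g_l,\mu_l,\alpha_l)(t,y)$ be a smooth solution of \eqref{eq:shell} with mobility $\sM_l$. Assume that either $b\equiv e_2$ or all $\alpha_l$ vanish. Then there are an admissible modification $X'$ and smooth functions $c'(y)\ge0$ and $\phi'(t,y)$, with $\phi'=0$ where $c'=0$, such that
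\begin{align*}
 R'&=R-w\sum_l\Phi_l+\phi'e_2+o_*(1),\\
 \|F'-F\|_2^2&=2\sum_l\int w\mu_l\,dy+o(1),\\
 \|\nabla(u'-u)\|_2^2+\|j'-j\|_2^2&=\sum_l\int w\bigl(\Phi_l\cdot\sM_l\Phi_l+\mu_l|\Pi_b\hat g_l|^2\bigr)\,dy+o(1).
\end{align*}
Moreover, for every continuous function $H$,
\begin{equation}\label{eq:young}
 \int c'H(t,y,g',\phi'/c')\,dy=\sum_l\int w\,H(t,y,\hat g_l,\alpha_l)\,dy+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $h>0$. Take a smooth radial probability density, with smooth square root, supported in $1<|z|<1+h$. Let $\sigma_l$ be its image under the matrix of the $l$th ellipsoid, translated by $lh^{-1}e_1$. The potential in \eqref{eq:mobility} is continuous and vanishes at infinity. Hence $\cG*\sigma_l$ is bounded uniformly in $h$, and
\[
 \cG*\sigma_l=\delta_{kl}\sM_l+o(1)\quad\text{on }\supp\sigma_k\qquad\text{as }h\to0 .
\]

Apply Lemma~\ref{lem:conc} with $f=\sum_l\Phi_l\sigma_l$. On the $l$th shell at $y_i$, the new relative velocity is $\hat g_l(t,y_i)+o(1)$, as $d\to0$ and then $h\to0$. Also
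\[
 \int|\nabla_zW|^2\,dz=\int f\cdot W\,dz=\sum_l\Phi_l\cdot\sM_l\Phi_l+o(1).
\]

Now apply Lemma~\ref{lem:wave} with $\beta_0^2=[\sum_l\mu_l(0)\sigma_l]_d$ and with the constant polarization $b(y_i)$ on the shells at $y_i$. By the last equation in \eqref{eq:shell}, its density is $\rho=(1+o(1))[\sum_l\mu_l\sigma_l]_d$. The drag is therefore $-[\sum_l\mu_l\Pi_b\hat g_l\,\sigma_l]_d+o_*(1)$. By the second equation in \eqref{eq:shell}, what remains of $[f]_d$ is $\phi'e_2+o_*(1)$, where $\phi'=[\sum_l\alpha_l\sigma_l]_d$. Take $c'=[\sum_l\sigma_l]_d$.
\end{proof}

\begin{remark}[Causality]\label{rem:causal}
In Lemmas~\ref{lem:conc}--\ref{lem:shell}, the new state on $[0,t]$ depends only on the old state and the given functions on $[0,t]$, and on the parameters $h,d,\lambda$. These parameters can be chosen simultaneously for finitely many states.
\end{remark}

\section{Reduction of the residual force}\label{sec:step}

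We measure a force $R$ against a smooth weight $c(y)\ge0$, with $R=0$ wherever $c=0$. For $K\ge0$ and $q\in\{1,2\}$, set
\[
 \sN_q^K(c,R)(t)=\int\Bigl\{c\,\bigl(1+|g|+K|\Pi g|\bigr)^q+c^{1-q}|R|^q\Bigr\}\,dy .
\]
The quantity $\sN_1$ will control the added energy, and $\sN_2$ the added dissipation. For large $K$, a bound on $\sN_q^K$ says that $g$ is almost parallel to $e_2$ on the support of $c$. We use three simple facts.
\begin{enumerate}[label=(N\arabic*)]
\item $\sN_q^K$ is subadditive in the pair $(c,R)$.
\item For fixed $(c,R)$, an admissible modification changes $\sN_q^K$ by $o(1)$. The same holds for the integral of any fixed continuous function of $(t,y,g)$.
\item A force $S=o_*(1)$ produced by an admissible modification has a positive weight $c$ with $\sN_q^0(c,S)=o(1)$. Take for $c$ a smooth positive majorant of $\sup_t|S|$ with $\int c=o(1)$.
\end{enumerate}

The first lemma converts an arbitrary force into one of this aligned type, at the cost of a constant factor.

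\begin{lemma}[Alignment]\label{lem:align}
There are absolute constants $C_*,K_*\ge1$ with the following property. Let $X$ be a state, $S$ a smooth force, $c>0$ a weight and $K\ge K_*$. Put $s_q=\sN_q^0(c,S)$. There are an admissible modification $X'$ and a pair $(c',\phi')$ such that
\begin{align*}
 R'&=R-S+\phi'e_2+o_*(1),\\
 \sN_q^K(c',\phi'e_2)&\le C_*s_q+o(1)\qquad(q=1,2),\\
 \|\nabla(u'-u)\|_2^2+\|j'-j\|_2^2&\le C_*s_2+o(1),\\
 \|F'-F\|_2^2&\le C_*\Bigl(K\int c\,dy+\int_0^Ts_1\,dt\Bigr)+o(1).
\end{align*}
\end{lemma}

\begin{proof}
Let $\sM_1=I$. Let $\sM_2$ and $\sM_3$ be the mobilities of prolate spheroids with axes $e_1+e_2$ and $e_3+e_2$. Put
\begin{equation}\label{eq:nu}
 k_l=1/(\sM_l^{-1})_{22},\qquad \nu_l=k_l\sM_l^{-1}e_2 .
\end{equation}
The vectors $\nu_1,\nu_2,\nu_3$ form a basis of $\R^3$. Take $b=e_2$ in \eqref{eq:Phi}. As $\mu\to\infty$, the coefficient of $\alpha$ tends to the vector $\nu$ with $\nu\cdot e_2=1$ and $\Pi\sM_l\nu=0$, which is $\nu_l$.

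Hence, if $K_*$ is large and all $\mu_l\ge K_*$, the equation $\sum_l\Phi_l=S/c$ determines $\alpha_1,\alpha_2,\alpha_3$ as smooth functions of $t,y,\mu_1,\mu_2,\mu_3$. With $a=1+|g|+|S|/c$, \eqref{eq:shellbd} gives
\[
 |\alpha_l|+|\Phi_l|+|\hat g_l|+\mu_l|\Pi\hat g_l|\le Ca .
\]
Choose smooth $\mu_l(0)$ between $K+C\int_0^Ta\,dt$ and $K+1+C\int_0^Ta\,dt$. Since $\partial_t\mu_l=-\Phi_{l,1}$, the equations for $\mu_l$ have a solution on $[0,T]$ with $\mu_l\ge K$. In particular $K|\Pi\hat g_l|\le Ca$. Now apply Lemma~\ref{lem:shell} with $w=c$.
\end{proof}

We next construct the rod. Fix once and for all
\[
 A=18\cdot100^{500}.
\]
From here on, constants $C$ may depend on $A$.

\begin{lemma}[The rod]\label{lem:rod}
There are a probability density $\varpi\in C_c^\infty(\R^3)$ and a smooth unit field $b\perp e_1$, equal to $e_2$ near $\supp\varpi$ and outside a ball, with the following property. For $N\ge2$ and $\Lambda\ge N^{24}$ there is $\kappa\in C_c^\infty(\R^3)$ with
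\[
 0\le\kappa\le\Lambda,\qquad \kappa=\Lambda\text{ on }\supp\varpi,\qquad |\supp\kappa|\le CN^{12},
\]
such that, for $g\in\R^3$ and $\tau\in\R$, the solution $V\in g+\dot H^1$ of
\[
 -\Delta V+\nabla q=f:=\tau\varpi e_2-\kappa\,\Pi_bV,\qquad \dv V=0,
\]
satisfies the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\int f\,dz=\tau A_Ne_2-\sY g$, where $|A_N-A|\le C/N$ and $\sY$ is a diagonal matrix with $|\sY_{22}|\le C$ and $|\sY|\le CN^{12}$.
\item With $\Gamma=|g_2|+N^7|\Pi g|+|\tau|/N$,
\[
 \int\bigl(|\nabla V|^2+\kappa|\Pi_bV|^2\bigr)\,dz\le C\Gamma^2,\qquad
 \|V-Ag_2e_2\|_{L^2(\varpi\,dz)}\le C\Gamma/N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: geometry.}
Let $h\in C_c^\infty(-1,1)$ be odd, with $h'>-1$ and $h(s)=(A-1)s$ near $0$. Let $0\le\chi_0\le1$ be smooth, supported in $(-1,1)^2$, even in each variable and equal to $1$ near $0$. Put
\[
 H=z_3+\chi_0(z_1,z_2)h(z_3),\qquad v=(0,\partial_3H,-\partial_2H),\qquad b=v/|v| .
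\]
Then $\dv v=0$ and $v_2>0$. Also $v=e_2$ outside $[-1,1]^3$, and $v=Ae_2$ on a ball $B_{2r}$ centred at $0$. The functions $(z_1,z_2,H)$ are global coordinates, in which $v\cdot\nabla=v_2\partial_2$.

Let $\varpi$ be radial and supported in $B_r$. Put $L=N^{12}$ and
\[
 Z=\{|z_1|\le2,\ |z_2|\le L,\ |z_3|\le2\}.
\]
Let $\kappa$ be even in $z_1$ and $z_3$, equal to $\Lambda$ on $Z$, and supported within distance $1$ of $Z$. Write
\[
 Q(V,V')=\int\bigl(\nabla V:\nabla V'+\kappa\,\Pi_bV\cdot\Pi_bV'\bigr)\,dz,\qquad Q(V)=Q(V,V).
\]

\smallskip
\noindent\emph{Step 2: the throat is stiff.}
We claim that every divergence-free $W\in\dot H^1$ satisfies
\begin{equation}\label{eq:stiff}
 \|W\|_{L^2(B_r)}\le CN^{-1}Q(W)^{1/2}.
\end{equation}
Let $\zeta\in H^1$ be a vector field supported in $B_{2r}$. Let $\bar\zeta(z_1,H)$ be the integral of $\zeta_2$ in $z_2$ at fixed $(z_1,H)$. Choose $\vartheta\in C_c^\infty(\frac12,1)$ with integral $1$, and set
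\[
 \beta=L^{-1}\vartheta(z_2/L)\,\bar\zeta\,e_2,\qquad
 \pi=\int_{-\infty}^{z_2}(\zeta_2-\beta_2)\,dz_2',
\]
again integrating at fixed $(z_1,H)$. Then $\pi$ is supported in $Z$, and
\[
 \|\beta\|_{6/5}\le CL^{-1/6}\|\zeta\|_{H^1},\qquad
 \|\zeta-\beta-\nabla\pi\|_2\le CL^{1/2}\|\zeta\|_{H^1}.
\]
On the supports of $\zeta$ and $\beta$ the field $v$ is parallel to $e_2$. Hence $v\cdot\nabla\pi=v\cdot(\zeta-\beta)$, that is, $\zeta-\beta-\nabla\pi\perp b$. Since $\int\nabla\pi\cdot W=0$, Sobolev's inequality gives
\begin{align*}
 \Bigl|\int\zeta\cdot W\Bigr|
 &\le\|\beta\|_{6/5}\|W\|_6+\|\zeta-\beta-\nabla\pi\|_2\,\|\Pi_bW\|_{L^2(Z)}\\
 &\le C\bigl(L^{-1/6}+L^{1/2}\Lambda^{-1/2}\bigr)\|\zeta\|_{H^1}Q(W)^{1/2}.
\end{align*}
Take $\zeta=\chi_1^2W$, where $\chi_1\in C_c^\infty(B_{2r})$ equals $1$ on $B_r$. Then $\|\zeta\|_{H^1}\le CQ(W)^{1/2}$, and \eqref{eq:stiff} follows.

\smallskip
\noindent\emph{Step 3: the solution.}
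For $e\in\R^3$ let $V^e$ minimize $Q$ among divergence-free fields in $e+\dot H^1$. Let $W^{\rm a}\in\dot H^1$ be the divergence-free field with $Q(W^{\rm a},W)=\int\varpi W_2$ for all divergence-free $W\in\dot H^1$. Then $V=V^g+\tau W^{\rm a}$, and $V$ is smooth by elliptic regularity. From \eqref{eq:stiff},
\[
 Q(W^{\rm a})^{1/2}\le C/N,\qquad \|W^{\rm a}\|_{L^2(B_r)}\le C/N^2 .
\]
Since $\Pi_bv=0$, we have $Q(V^{e_2})\le Q(v)\le C$. Applying \eqref{eq:stiff} to $V^{e_2}-v$ gives
\[
 \|V^{e_2}-Ae_2\|_{L^2(B_r)}\le C/N .
\]
The vectors $e_1$ and $e_3$ are the curls of $-z_3e_2$ and $z_1e_2$. Cutting off these potentials near $\supp\kappa$ gives competitors that vanish on $\supp\kappa$ and have energy $O(L)$. So for $e\in\{e_1,e_3\}$,
\[
 Q(V^e)\le CN^{12},\qquad \|V^e\|_{L^2(B_r)}\le CN^6 .
\]
These estimates prove (ii).

Testing the equation with $V^e-e$, and using $Q(W^{\rm a},V^e)=0$, gives
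\[
 e\cdot\int f\,dz=\tau\int\varpi V_2^e\,dz-Q(V^g,V^e).
\]
The problem is invariant under the reflections $z_1\mapsto-z_1$ and $z_3\mapsto-z_3$. Hence $\int\varpi V_2^e=0$ for $e\perp e_2$, and the matrix $\sY_{kl}=Q(V^{e_k},V^{e_l})$ is diagonal. This proves (i), with $A_N=\int\varpi V_2^{e_2}$.
\end{proof}

A \emph{decomposition of level $N$} of a state consists of a smooth splitting $R=\phi e_2+S$ and two positive weights $c,c_S$. Its sizes are
\[
 n_q=\sN_q^{N^{14}}(c,\phi e_2),\qquad s_q=\sN_q^0(c_S,S),
\]
\[
 \cM=n_1+AC_*s_1,\qquad \cD=N^{-1}n_2+AC_*s_2 .
\]
Both $\cM$ and $\cD$ are positive continuous functions of $t$, and $\|R(t)\|_1\le\cM(t)$.

\begin{proposition}[Iteration step]\label{prop:step}
There are absolute constants $N_0$ and $C$ with the following property. Let $X$ be a state on $[0,T]$ with a decomposition of level $N\ge N_0$. Let $\eta>0$, and fix finitely many continuous functions $\chi(t,y)$ with $|\chi|\le1$. Then there is a state $X'$ with a decomposition of level $100N$ such that, for all $t\in[0,T]$,
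\begin{gather}
 \cM'\le100^{-500}\cM,\qquad \cD'\le\tfrac14\cD,\label{eq:s1}\\
 \|u'-u\|_2\le\eta,\qquad \|F'-F\|_2^2\le(1+T^{-1})N^{90}\int_0^T\cM\,ds,\label{eq:s2}\\
 \|\nabla(u'-u)\|_2^2+\|j'-j\|_2^2+\Bigl|\int\chi\,(R'\cdot u'-R\cdot u)\,dy\Bigr|\le C\cD .\label{eq:s3}
\end{gather}
Suppose that finitely many states have the same weights and coincide, together with their splittings, for $t\le t_1$. Then the new states can be chosen with the same property, provided $\cM$ is summed over the family in \eqref{eq:s2}.
\end{proposition}

\begin{proof}
Put
\[
 K=N^{14},\qquad K'=(100N)^{14},\qquad \Lambda=(NK')^2,\qquad
 a=1+|g|+K|\Pi g|+|\phi|/c .
\]
Then $\int ca^q\le2^{q-1}n_q$. We make three successive admissible modifications. The parameters of each are fixed before the next is made. By (N2), quantities obtained in one step change by $o(1)$ in the later steps.

\smallskip
\noindent\emph{Step 1: rods.}
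Let $w=c/N$ and
\[
 \tau=A_N^{-1}\bigl(N\phi/c+\sY_{22}g_2\bigr).
\]
For $N\ge N_0$ we have $|\tau|\le2Na/A$. For each $(t,y)$, let $V$ and $f$ be given by Lemma~\ref{lem:rod} with this $\tau$ and with $g=g(t,y)$. Then $\Gamma\le Ca$, and
\[
 w\int f\,dz=\phi e_2-S^{\rm I},\qquad S^{\rm I}=w\sY\Pi g,\qquad |S^{\rm I}|\le Cca/N^3 .
\]
In particular $\sN_q^0(c/N^2,S^{\rm I})\le Cn_q/N^2$.

Apply Lemma~\ref{lem:conc}, and set
\[
 \phi^{\rm I}=[\tau\varpi]_d,\qquad c^{\rm I}=[NA^{-2}\varpi]_d,\qquad \kappa^{\rm I}=[\kappa]_d .
\]
Let $b^{\rm I}(y)=b((y-y_i)/r_i)$ near $y_i$ and $b^{\rm I}=e_2$ elsewhere. By \eqref{eq:concg}, the new relative velocity $g^{\rm I}$ equals $V+o(1)$ on the rods. So the new residual is
\begin{equation}\label{eq:RI}
 \phi^{\rm I}e_2-\kappa^{\rm I}\,\Pi_{b^{\rm I}}g^{\rm I}+S+S^{\rm I}+o_*(1).
\end{equation}

Lemma~\ref{lem:rod}(ii) and the choice of $\Lambda$ give $K'\|\Pi V\|_{L^2(\varpi)}\le Ca/N$. Hence, for $N\ge N_0$,
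\[
 \bigl\|1+|V|+K'|\Pi V|\bigr\|_{L^2(\varpi)}\le2Aa,\qquad A^2|\tau|/N\le2Aa .
\]
The weight $c^{\rm I}$ has macroscopic density $A^{-2}c$, and $\phi^{\rm I}/c^{\rm I}=A^2\tau/N$. Therefore
\begin{equation}\label{eq:gain}
 \sN_q^{K'}(c^{\rm I},\phi^{\rm I}e_2)\le2\int A^{-2}c\,(2Aa)^q\,dy+o(1)\le16A^{q-2}n_q+o(1).
\end{equation}

Next, $w\tau=\phi/A+O(ca/N)$ and $\int\varpi V_2\,dz=Ag_2+O(a/N)$. So the power is almost unchanged:
\begin{equation}\label{eq:power}
 \Bigl|\int\chi\,(\phi^{\rm I}g^{\rm I}_2-\phi g_2)\,dy\Bigr|\le Cn_2/N+o(1).
\end{equation}
Finally, \eqref{eq:concH}, Lemma~\ref{lem:rod}(ii) and the bound $\|V-g\|_6\le Ca$ give
\begin{align}
 \|\nabla(u^{\rm I}-u)\|_2^2+\int\kappa^{\rm I}|\Pi_{b^{\rm I}}g^{\rm I}|^2\,dy&\le Cn_2/N+o(1),\label{eq:loss}\\
 \int\kappa^{\rm I}(1+|g^{\rm I}|)^q\,dy&\le C\Lambda N^{11}n_q+o(1).\label{eq:medium}
\end{align}

\smallskip
\noindent\emph{Step 2: the drag in the rods is produced by waves.}
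Let $M=\Lambda N^{13}$. Solve \eqref{eq:shell} with $\sM=I$, $\alpha=0$, $b=b^{\rm I}$ and $g=g^{\rm I}$. Then
\[
 \Phi=-\frac\mu{1+\mu}\,\Pi_{b^{\rm I}}g^{\rm I},\qquad |\partial_t\mu|\le|g^{\rm I}| .
\]
Choose a smooth $\mu(0)$ between $M+\int_0^T|g^{\rm I}|\,dt$ and $M+1+\int_0^T|g^{\rm I}|\,dt$, so that $\mu\ge M$. Apply Lemma~\ref{lem:shell} with $w=\kappa^{\rm I}$. The drag term in \eqref{eq:RI} is replaced by
\[
 S^{\rm II}=-\kappa^{\rm I}\bigl(\Pi_{b^{\rm I}}g^{\rm I}+\Phi\bigr),\qquad |S^{\rm II}|\le\kappa^{\rm I}|g^{\rm I}|/M .
\]
By \eqref{eq:medium}, $\sN_q^0(\kappa^{\rm I}/M,S^{\rm II})\le Cn_q/N^2+o(1)$.

The added dissipation is at most $\int\kappa^{\rm I}|\Pi_{b^{\rm I}}g^{\rm I}|^2+o(1)$, which is bounded by \eqref{eq:loss}. By \eqref{eq:medium}, the squared $L^2$ norm of the added field is at most
\[
 CM\Lambda N^{11}(1+T^{-1})\int_0^Tn_1\,ds+o(1)\le CN^{84}(1+T^{-1})\int_0^Tn_1\,ds+o(1).
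\]

\smallskip
\noindent\emph{Step 3: alignment of the remainder.}
The residual is now $\phi^{\rm I}e_2+\tilde S$, where $\tilde S$ is the sum of $S$, $S^{\rm I}$, $S^{\rm II}$ and the $o_*(1)$ terms. By (N1)--(N3), it has a positive weight $\tilde c$ with
\[
 \sN_q^0(\tilde c,\tilde S)\le s_q+Cn_q/N^2+o(1).
\]
Apply Lemma~\ref{lem:align} to $(\tilde c,\tilde S)$ with $K'$, and call the resulting pair $(c^{\rm III},\phi^{\rm III})$. Set $\phi'=\phi^{\rm I}+\phi^{\rm III}$, and let $c'$ be $c^{\rm I}+c^{\rm III}$ plus a small positive constant. Let $S'$ be the last $o_*(1)$ term, with the weight from (N3). For $N\ge N_0$, \eqref{eq:gain} gives
\[
 n_q'\le17A^{q-2}n_q+C_*s_q+o(1),\qquad s_q'=o(1).
\]
Since $\cM$ and $\cD$ have positive minima, the $o(1)$ terms can be absorbed, and \eqref{eq:s1} follows.

The bounds \eqref{eq:s2} and the first two terms in \eqref{eq:s3} follow from Steps 1 and 2 and Lemma~\ref{lem:align}. For the last term in \eqref{eq:s3}, note that $R\cdot u=\phi g_2+S\cdot u$. Then use \eqref{eq:power} together with
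\[
 \int|S\cdot u|\,dy\le s_2,\qquad \int|\phi^{\rm III}g_2'|\,dy\le\sN_2^{K'}(c^{\rm III},\phi^{\rm III}e_2),
\]
and the same bound for $S'$.

For a finite family, use the same weights and the same parameters for all members. Choose the values $\mu(0)$ and $\mu_l(0)$ using the sums over the family of the time integrals involved. This affects only \eqref{eq:s2}. The assertion then follows from Remark~\ref{rem:causal}.
\end{proof}

\section{The global construction}\label{sec:global}

\subsection{Iteration on a fixed interval}\label{sec:fixed}

Let $X^0$ be a state on $[0,T]$ with a decomposition of level $N\ge N_0$. Repeated use of Proposition~\ref{prop:step}, with summable $\eta$'s, gives states $X^k$ of level $N_k=100^kN$ with
\[
 \cM^k\le100^{-500k}\cM^0,\qquad \cD^k\le4^{-k}\cD^0 .
\]
By \eqref{eq:s2} and \eqref{eq:s3}, $u^k$ converges in $C_tH^1$, and $F^k$ and $j^k$ converge in $C_tL^2$. Also $R^k\to0$ in $C_tL^1$. Hence $u^k\times B^k$, $j^k\times B^k$ and $u^k\cdot\nabla u^k$ converge in $C_tL^1$ to the corresponding products of the limits. The limit $(u,F)$ is a weak solution of class \eqref{eq:reg}. The norm $\|u-u^0\|_{C_tL^2}$ is as small as we wish, and
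\begin{align}
 \|F-F^0\|_{C_tL^2}^2&\le C(1+T^{-1})N^{90}\int_0^T\cM^0\,ds,\label{eq:limF}\\
 \|\nabla(u-u^0)(t)\|_2^2+\|(j-j^0)(t)\|_2^2&\le C\cD^0(t).\label{eq:limH}
\end{align}

For each of the prescribed functions $\chi$, \eqref{eq:s3} shows that $\int\chi R^k\cdot u^k\,dy$ converges uniformly in $t$ to a function $\cW_\chi$ with
\begin{equation}\label{eq:limW}
 \Bigl|\cW_\chi(t)-\int\chi R^0\cdot u^0\,dy\Bigr|\le C\cD^0(t).
\end{equation}
The mean-zero pressures converge in $C_tL^{4/3}$, so we may pass to the limit in $\mathfrak D=R^k\cdot u^k$. For $\chi=1$, and for smooth $\chi$ with compact support in $(0,T)\times\T^3$, this gives respectively
\begin{equation}\label{eq:balance}
 \cE(t)-\cE(s)+\int_s^t\bigl(\|\nabla u\|_2^2+\|j\|_2^2\bigr)=\int_s^t\cW_1,
 \qquad \langle\mathfrak D,\chi\rangle=\int_0^T\cW_\chi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:force}]
Take the given forced solution as $X^0$, with $N=N_0$, $\phi=0$, $S=R$ and both weights equal to the given constant $c$. The estimates are \eqref{eq:limF} and \eqref{eq:limH}.
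\end{proof}

\subsection{States with a prescribed sign of the power}\label{sec:start}

Let $(\bar u,\bar F)$ be as in Theorem~\ref{thm:nonuniq} and $\bar g=\bar u-e_1$. Let $\sM_l,k_l,\nu_l$ be as in \eqref{eq:nu}, and put $\theta_0=1/(2\max_lk_l)$. For a smooth function $\theta(t,y)$ with $|\theta|\le\theta_0$, define
\[
 \alpha_l=-\theta\,\nu_l\cdot\bar g,\qquad
 \mathfrak w=\sum_l\alpha_l(\nu_l\cdot\bar g+k_l\alpha_l)
 =-\theta\sum_l(1-k_l\theta)(\nu_l\cdot\bar g)^2 .
\]
The $\nu_l$ form a basis, so $\mathfrak w$ has the sign of $-\theta$ wherever $\bar g\ne0$.

Since $\bar g(t)\not\equiv0$ for every $t$, we can choose three functions $\theta^{(i)}$, all equal to $\theta_0$ for $t\le t_1$, and a test function $0\le\chi\le1$ supported in $(0,T)\times\T^3$, such that
\begin{equation}\label{eq:signs}
 \begin{gathered}
 \max_{t\in[0,T]}\int\mathfrak w^{(i)}\,dy<0\quad(i=1,2),\\
 \iint\chi\mathfrak w^{(1)}<0<\iint\chi\mathfrak w^{(2)},\qquad
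 \iint\mathfrak w^{(3)}>0 .
 \end{gathered}
\end{equation}
Indeed, take $\theta^{(1)}\equiv\theta_0$. Let $\theta^{(2)}$ differ from $\theta_0$ only in a small ball where $\bar g\ne0$, and be negative on $\supp\chi$. Let $\theta^{(3)}=-\theta_0$ for $t\ge2t_1$, with $t_1$ small.

Fix $N\ge N_0$. For each of the three choices, solve \eqref{eq:shell} with $g=\bar g$, $b=e_2$, the above $\alpha_l$, and $\mu_l(0)=N^{14}+C_0T$. By \eqref{eq:shellbd}, if $C_0$ is large, then $\mu_l\ge N^{14}$ for $\bar g$ and for all velocities uniformly close to it. Let $\bar\Phi=\sum_l\Phi_l$.

For small $\eps>0$, the system with external force $\eps\bar\Phi$ has a smooth solution $X^\eps$ on $[0,T]$ with the data of $(\bar u,\bar F)$. It differs from $(\bar u,\bar F)$ by $O_N(\eps)$ in $C_tH^3$; this is the usual stability of smooth solutions. Solve \eqref{eq:shell} again, with the same $\alpha_l$ and $\mu_l(0)$ but with $g=g^\eps$. The new forces satisfy $\sum_l\Phi_l=\bar\Phi+O_N(\eps)$.

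Apply Lemma~\ref{lem:shell} to $X^\eps$ with $w=\eps$. We obtain a state $X^0$ with residual $\phi e_2+S$, where $\|S\|_*\le C_N\eps^2$. By \eqref{eq:shellbd}, $N^{14}|\Pi\hat g_l|\le C$. So \eqref{eq:young} and (N3) provide a decomposition of level $N$ with
\[
 n_q\le C\eps,\qquad s_q\le C_N\eps^2 .
\]
Here $C$ may depend on $\bar u$ but not on $N$.

Since $\sM_l\nu_l=k_le_2$, the first equation in \eqref{eq:shell} gives $\nu_l\cdot\hat g_l=\nu_l\cdot g^\eps+k_l\alpha_l$. Also $\nu_l\cdot\hat g_l=\hat g_{l,2}+O(N^{-14})$. Hence, by \eqref{eq:young} and \eqref{eq:limW}, the iteration started from $X^0$ yields
\begin{equation}\label{eq:Wfinal}
 \Bigl|\cW_{\chi'}(t)-\eps\int\chi'\,\mathfrak w\,dy\Bigr|\le\frac{C\eps}N+C_N\eps^2
 \qquad\text{for }\chi'\in\{1,\chi\}.
\end{equation}
Choose first $N$ large and then $\eps$ small, so that the three strict sign conditions in \eqref{eq:signs} pass to $\cW_1$ and $\cW_\chi$. The three states $X^0$ can be taken to coincide for $t\le t_1$ and to have the same weights. They lie within $C_N\eps^{1/2}$ of $(\bar u,\bar F)$ in $C([0,T];\mathcal X)$.

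\subsection{Continuation in time and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniq}]
We run the iteration simultaneously for the three states of Section~\ref{sec:start}, and lengthen the time interval from time to time. Let $[0,T_k]$ be the interval at stage $k$, with $T_0=T$. Let $m_k$ be the sum of $\int_0^{T_k}\cM^k\,dt$ over the three states. Fix a small $\eps_1>0$, to be chosen last. At stage $k$ we proceed as follows.

If $m_k\le\eps_1^2N_k^{-400}$, we first extend each state to $[0,T_k+1]$ by Lemma~\ref{lem:extend}, with $\delta=\eps_1N_k^{-200}$. We keep the weights. We extend $\phi$ smoothly so that $\int_{T_k}^{T_k+1}\|\phi\|_1\le\delta$, and put $S=R-\phi e_2$. The sizes on $[0,T_k]$ do not change. Since $\int(c+c_S)\,dy\le m_k/T$, Lemma~\ref{lem:extend} gives
\[
 \int_{T_k}^{T_k+1}\cM^k\,dt\le C\bigl(N_k^{14}m_k/\delta+\delta\bigr)\le C\eps_1N_k^{-186}.
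\]
Here $C$ depends on $T$ and on a bound for the energy.

Then, whether or not we have extended, we apply Proposition~\ref{prop:step} with $\eta=\eps_1/N_k$ and the functions $1$ and $\chi$.

Between extensions, $m_kN_k^{400}$ decreases by a factor $100^{-100}$ at each stage. So extensions occur infinitely often and $T_k\to\infty$. From the first extension on, $\int\cM^k\,dt\le C\eps_1N_k^{-186}$ when the proposition is applied. By \eqref{eq:s2}, $(u,F)$ then changes in $C_tL^2$ by at most $C\eps_1^{1/2}N_k^{-1}$ at stage $k$. Each extension raises the supremum of the energy by at most $\eps_1N_k^{-200}$. These amounts are summable and small. By induction, the energy bound used above holds at every stage.

On any fixed interval $[0,T']$, the sequence is eventually an iteration as in Section~\ref{sec:fixed}: for large $k$ the function $\cD^k$ is finite there and decreases geometrically. Hence the three sequences converge to weak solutions on $[0,\infty)$ of class \eqref{eq:reg}. They coincide for $t\le t_1$.

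On $[0,T]$ the extensions do not affect $\cD^k$. So \eqref{eq:limH}, \eqref{eq:balance} and \eqref{eq:Wfinal} remain valid there. The solutions lie within $C_N(\eps^{1/2}+\eps_1^{1/2})$ of $(\bar u,\bar F)$ in $C([0,T];\mathcal X)$.

For the first two solutions, $\cW_1\le-c_1\eps$ on $[0,T]$, with $c_1>0$ independent of $\eps_1$. By \eqref{eq:balance} they satisfy \eqref{eq:ei} strictly, and $\cE(T)\le\cE(0)-c_1\eps T$. The bounds above show that
\[
 \sup_{t\ge T}\cE(t)\le\cE(T)+C\eps_1^{1/2}.
\]
Choosing $\eps_1$ small proves (a).

By \eqref{eq:signs} and \eqref{eq:Wfinal}, $\langle\mathfrak D,\chi\rangle$ is negative for the first solution and positive for the second. So these two solutions are distinct, and the second is not suitable. This proves (b). For the third solution $\int_0^T\cW_1>0$, which proves (c).
\end{proof}

\end{document}
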